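\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\tilde\angle}
\DeclareMathOperator{\dist}{dist}

\title{Finite covers and the local invariants of limits of surfaces
with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gromov-Hausdorff convergent sequence of closed surfaces with curvature
bounded below induces local Betti numbers $h^a$ on its limit. These were
classified by Alesker, Katz and Prosanov. We give a short proof of their
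classification. Unless the limit is a point, the surfaces have no small
handles, and they have small cross-caps only at the ends of a limiting segment:
otherwise a cover of degree 2 or 4 would violate the four-point inequality. The
rest is a count of Euler characteristics. The proof uses no smoothing of
metrics and no realization, fibration or stability theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview.}

\noindent{\bf 1.} In connection with his conjectures on intrinsic volumes,
Alesker \cite{Al} proposed to attach integer-valued functions to the limit of a
Gromov-Hausdorff (GH) convergent sequence of spaces with a lower curvature
bound. For closed surfaces these functions were constructed and computed by
Alesker, Katz and Prosanov \cite{AKP}. The purpose of this note is to prove
their theorem by elementary means, with one argument for all topological types.

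\medskip\noindent{\bf 2.} We fix the setting for the whole paper. Let $\{X_i\}$
be closed connected surfaces of one homeomorphism type, with intrinsic metrics
of curvature at least $-1$ in the sense of Alexandrov. (Any other lower bound
reduces to this one by scaling.) Suppose that they GH-converge to a compact
space $X$. Fix metrics on $X_i\sqcup X$ which extend the given ones and in
which the Hausdorff distance between $X_i$ and $X$ is less than $\eps_i$, where
$\eps_i\to0$. All distances are written $|pq|$. For $x\in X$ put
\[
\cb_{i,x}(\delta)=\{y\in X_i:\ |xy|<\delta\}.
\]
For $0<\delta_1<\delta_2$ and a field $\FF$, let $h_i^a(x)$ be the rank of the
restriction map
\[
H^a(\cb_{i,x}(\delta_2);\FF)\longrightarrow H^a(\cb_{i,x}(\delta_1);\FF).
\]
The problem is to show that, along a subsequence, this rank has the same
eventual value $h^a(x)$ for all small $\delta_1<\delta_2$, and to find that
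value.

\subsection{The main result.}

\noindent{\bf 1.} The limit $X$ is a point, a circle, a segment, or a
2-dimensional Alexandrov space. If $X$ is a circle, let $\rho(x)$ be half its
length. If $X$ is a segment, let $\rho(x)$ be the distance from $x$ to the
nearest endpoint other than $x$.

\begin{theorem}[Alesker--Katz--Prosanov]\label{T:main}
The following hold for every field $\FF$.

\smallskip\noindent
(0) If $X$ is a point, then $h^a_i=\dim H^a(X_i;\FF)$ for large $i$.

\smallskip\noindent
(1) If $\dim X=1$, then the pair $(X_i,X)$ appears in the table below. Given
$0<\delta_1<\delta_2<\kappa$, there is $i_0$ such that for all $i>i_0$ and all
$x$ with $\rho(x)\ge\kappa$ one has $h_i^0(x)=1$, $h_i^a(x)=0$ for $a\ge2$, and
$h^1_i(x)$ is given by the table.
\begin{center}\normalfont
\begin{tabular}{l|l|c|c}
$X_i$ & $X$ & interior points & the two endpoints\\ \hline
sphere & segment & $1$ & $0$ and $0$\\
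projective plane & segment & $1$ & $0$ and $1$\\
Klein bottle & segment & $1$ & $1$ and $1$\\
torus or Klein bottle & circle & $1$ & (none)
\end{tabular}
\end{center}
For projective planes there is a subsequence along which the endpoint with
$h_i^1=1$ is eventually one and the same for all $\delta_1,\delta_2$.

\smallskip\noindent
(2) If $\dim X=2$, then for each $x\in X$ there is $\delta_0>0$ such that,
given $0<\delta_1<\delta_2<\delta_0$, for large $i$ one has $h_i^0(x)=1$ and
$h_i^a(x)=0$ for $a\ge1$.
\end{theorem}

Part (0) is immediate, because $\cb_{i,x}(\delta)=X_i$ for large $i$. The range
of radii in part (1) contains all the ranges treated in
\cite{AKP}.\footnote{For projective planes, the introduction of the arXiv
version of \cite{AKP} has the misprint $h^1=0$ at interior points. The theorem
in the body of that paper has $h^1=1$.}

\medskip\noindent{\bf 2.} Thus the functions $h^a$ are well defined, and up to
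an isometry of $X$ they do not depend on the metrics on $X_i\sqcup X$. Every
row of the table occurs: take thin ellipsoids, their antipodal quotients, flat
Klein bottles and flat tori.

Part (1) includes the fact that only surfaces with $\chi\ge0$ collapse to
dimension 1. For collapse to a point the same restriction is the classical
consequence of the Gauss--Bonnet inequality
$2\pi\chi(X_i)\ge-\mathrm{area}(X_i)$ (see \cite{Ma}); we do not use it.

\subsection{Plan of the paper.}

Section \ref{S:prelim} recalls the textbook facts that we need and explains how
to cut $X_i$ into connected pieces following a pattern given in $X$. Section
\ref{S:genus} contains the key step, a bound on the genus of a small piece.
Parts (1) and (2) of the theorem are deduced in Section \ref{S:proof}.

\subsection{Relation to earlier work.}

The proof in \cite{AKP} goes through the four topological types separately. It
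relies on smooth approximation of the metrics, Alexandrov's realization
theorem, the Yamaguchi fibration and an equivariant version of it, and
Perelman's stability theorem. It also quotes the theorem of Katz \cite{Katz}
and Zamora \cite{Za} that tori do not collapse to a segment, which here is a
by-product. As noted in \cite{AKP}, one could instead use the methods of Shioya
and Yamaguchi \cite{SY}, which rest on the soul and stability theorems. Fujioka
\cite{Fu} constructs the invariants in all dimensions by means of Perelman's
fibration theorem.

The closest precedent for our key step is in Zamora's paper \cite{Za}. After
applying the fibration theorem, he finds in a cover of a collapsing torus a
tripod which violates the four-point inequality. The idea of seeking this
contradiction in a cover is his. Here the cover is built directly from a small
handle or cross-cap. No fibration is then needed, and the argument applies with
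or without collapse. The computation of a rank from five nested sets in
Subsection \ref{Ss:dim1} is taken from \cite{AKP}. Lemma \ref{L:shell} is a
form of the standard fact that a distance function has no critical points near
its center.

\section{Preliminaries.}\label{S:prelim}

\subsection{Comparison geometry.}

Open and closed balls are denoted by $B(p,r)$ and $\bar B(p,r)$. The comparison
angle $\ca apb$ is the angle opposite to the third side in the hyperbolic
triangle with sides $|pa|,|pb|,|ab|$. We use the following facts from
\cite{BGP} and \cite[Chapter 10]{BBI}.

\medskip\noindent(A) In a compact length space which locally has curvature at
least $-1$, the comparison inequalities hold globally. Namely, the angle
between shortest paths $[pa]$ and $[pb]$ is at least $\ca apb$. The distance
from a vertex of a triangle to a point of the opposite side is at least the
corresponding distance in the comparison triangle. For all $a,b,c\ne p$ one has
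the \emph{four-point inequality}
\begin{equation}\label{E:four}
\ca apb+\ca bpc+\ca cpa\le2\pi .
\end{equation}
Since the hypothesis is local, it is inherited by every finite connected cover
of $X_i$ with the lifted length metric.

\medskip\noindent(B) The limit $X$ is a compact length space of curvature at
least $-1$ and of dimension 0, 1 or 2. In dimension 1 it is a circle or a
segment. In dimension 2 each space of directions $\Sigma_x$ is compact and
connected, and directions of shortest paths are dense in it.

\subsection{The Euler genus.}

Let $S$ be a compact connected surface with $b$ boundary circles, and let
$\hat S$ be the closed surface obtained by capping them with disks. The (Euler)
\emph{genus} of $S$ is
\[
g(S)=2-\chi(S)-b=\dim H_1(\hat S;\ZZ_2)\ge0 .
\]
The pairs $(g,b)=(0,1),(0,2),(1,1)$ characterize the disk, the annulus and the
M\"obius band, respectively. Suppose that two such surfaces $A,A'$ intersect
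exactly in $c\ge1$ common boundary circles. Their Euler characteristics add,
and $2c$ boundary circles disappear in the union. Hence
\begin{equation}\label{E:glue}
g(A\cup A')=g(A)+g(A')+2(c-1).
\end{equation}

\subsection{Cutting $X_i$ into domains.}

This subsection uses only that $X_i$ and $X$ are compact length spaces and that
$X_i$ is a surface. Fix the decomposition of $X_i$ dual to a triangulation, so
fine that all its closed 2-cells (\emph{cells} for short) have diameter less
than $\eps_i$. Exactly three cells meet at each vertex, so every union of cells
is a compact surface with boundary. A nonempty connected union of cells will be
called a \emph{domain}.

For each $z\in X$ choose $z_i\in X_i$ with $|zz_i|<\eps_i$. For a nonempty
connected set $C\subset X$, let $C^i$ be the union of all cells which meet
$\bigcup_{z\in C}B(z_i,3\eps_i)$. These balls are connected, and two of them
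intersect whenever $|zz'|<\eps_i$. So $C^i$ is a domain. By the triangle
inequality, for $y\in X_i$,
\begin{equation}\label{E:lift}
\dist(y,C)<2\eps_i\ \Longrightarrow\ y\in\operatorname{int}C^i,
\qquad
y\in C^i\ \Longrightarrow\ \dist(y,C)<5\eps_i .
\end{equation}
We say that $A\subset X_i$ \emph{lies over} $O\subset X$ if every $z\in X$ with
$\dist(z,A)<\eps_i$ belongs to $O$. In that case $A$ is contained in the
$\eps_i$-neighborhood of $O$. Sets lying over disjoint sets are disjoint.

\begin{lemma}\label{L:cut}
Let $D\subset X$ be connected, and let $C_1,\dots,C_m\subset D$ be disjoint
nonempty compact connected sets. Let $O_k$ be the component of
$X\setminus\bigcup_{l\ne k}C_l$ containing $C_k$. Then for large $i$ one can
write $D^i=A_1\cup\dots\cup A_m$, where the $A_k$ are domains without common
cells, $A_k\supset C_k^i$, and $A_k$ lies over $O_k$.
\end{lemma}

\begin{proof}
For large $i$ the domains $C_k^i\subset D^i$ are disjoint by \eqref{E:lift}.
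Start with $A_k=C_k^i$. Since $D^i$ is connected, as long as some of its cells
are unassigned, one of them touches some $A_k$; add it to that $A_k$. This
process ends with a decomposition of $D^i$ into domains.

Let $y\in A_k$ and $l\ne k$. Then $y$ is not an interior point of $C_l^i$, so
$\dist(y,C_l)\ge2\eps_i$. Consider the nonempty set
$U_y=\{z\in X:|yz|<\eps_i\}$. A shortest path between two of its points stays
at distance less than $2\eps_i$ from $y$, and therefore avoids $C_l$. Thus
$U_y$ lies in a single component of $X\setminus\bigcup_{l\ne k}C_l$. This
component depends on $y$ in a locally constant way, so it is the same for all
$y\in A_k$. Taking $y=z_i$ with $z\in C_k$ shows that it is $O_k$.
\end{proof}

\section{The genus of a small domain.}\label{S:genus}

In the collapsing case, the next proposition is the only place where curvature
is used, apart from (B). Put $e(x)=1$ if $X$ is a segment and $x$ is one of its
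endpoints, and $e(x)=0$ in all other cases.

\begin{proposition}\label{P:genus}
Let $\dim X\ge1$ and $x\in X$. There is $r(x)>0$ such that, for large $i$,
every domain $S\subset\cb_{i,x}(r(x))$ has $g(S)\le e(x)$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are domains $S_i\subset\cb_{i,x}(r_i)$
with $r_i\to0$ and $g(S_i)\ge e(x)+1$. Put $N=2^{e(x)+1}$, so that $N$ is 2 or
4.

\underline{Step 1: the cover.} The group $\pi_1(\hat S_i)$ maps onto
$\ZZ_2^{e(x)+1}$, so $\hat S_i$ has a connected $N$-fold cover. Removing the
preimages of the capping disks, we get a connected cover $\tilde S_i\to S_i$
which is trivial over each boundary circle. Extend it to a connected cover
$\tilde X_i\to X_i$ by gluing in $N$ disjoint copies of the closure of
$X_i\setminus S_i$. We call these copies \emph{sheets}. Any path between
different sheets meets $\tilde S_i$.

Pick $p_i\in\tilde S_i$. The $N$ open balls of radius $2r_i$ centered at the
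points of the fiber through $p_i$ cover the connected set $\tilde S_i$. Hence
its diameter in $\tilde X_i$ is at most $4Nr_i$, which tends to $0$.

\underline{Step 2: distances.} For $a\in X\setminus\{x\}$ and large $i$ we have
$a_i\notin S_i$. Let $a_i^k$ be the lift of $a_i$ to the $k$th sheet. Path
lifting gives $\dist(a_i^k,\tilde S_i)=\dist(a_i,S_i)\to|ax|$. By Step 1, for
$a,b\in X\setminus\{x\}$ and $k\ne l$ it follows that
\[
|a_i^kp_i|\to|ax|,\qquad |a_i^kb_i^l|\to|ax|+|xb|,
\qquad\text{and so}\qquad \ca\, a_i^kp_ib_i^l\to\pi .
\]

\underline{Step 3: the contradiction.} If $N=4$, apply \eqref{E:four} at $p_i$
to $a_i^1,a_i^2,a_i^3$. In the limit this gives $3\pi\le2\pi$.

If $N=2$, apply \eqref{E:four} at $p_i$ to $a_i^1,b_i^1,a_i^2$. Two of the
three angles tend to $\pi$, so $\ca\, a_i^1p_ib_i^1\to0$. Consequently
\[
|ab|=\lim|a_ib_i|\le\lim|a_i^1b_i^1|=\big||ax|-|bx|\big|
\]
for all $a,b\ne x$. The reverse inequality always holds. So $a\mapsto|ax|$ is
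an isometry of $X$ onto a segment, and it takes $x$ to an endpoint. Then
$e(x)=1$, which contradicts $N=2$.
\end{proof}

\section{Proof of the main result.}\label{S:proof}

\subsection{Collapse to a circle or a segment.}\label{Ss:dim1}

We first show that $X_i$ is a chain of short annuli, closed off by two caps
when $X$ is a segment. On a circle, indices are understood cyclically.

\begin{proposition}\label{P:chain}
Let $\dim X=1$ and $\mu>0$. There is a cover of $X$ by arcs $O_1,\dots,O_m$ of
diameter less than $\mu$, numbered along $X$, in which only consecutive arcs
have intersecting closures, with the following property. For large $i$ one has
$X_i=A_1\cup\dots\cup A_m$, where

\noindent(1) $A_k$ is a domain lying over $O_k$;

\noindent(2) consecutive domains intersect in exactly one common boundary
circle, and non-consecutive ones are disjoint;

\noindent(3) every $A_k$ is an annulus, except that for a segment each of the
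two end domains $A_1,A_m$ is a disk or a M\"obius band.
\end{proposition}

\begin{proof}
Take $m\ge4$ disjoint non-degenerate closed arcs $C_1,\dots,C_m$ in order along
$X$. If $X$ is a segment, let $C_1$ and $C_m$ contain its endpoints. The set
$O_k$ of Lemma \ref{L:cut} is the union of $C_k$ and the adjacent gaps. We
require that each $O_k$ have diameter less than $\mu$, and that
\begin{quote}
$(*)$ the closure of each $O_k\cup O_{k+1}$ lie in some ball $B(x,r(x))$, where
$e(x)=0$ unless $C_k$ or $C_{k+1}$ is an end arc.
\end{quote}
To achieve this, first choose the two end arcs (if any) sufficiently short. The
closure of the rest of $X$ is compact, and is covered by balls $B(x,r(x))$ with
$e(x)=0$. By the Lebesgue number lemma, it suffices to take the remaining arcs
and all the gaps sufficiently short.

Apply Lemma \ref{L:cut} with $D=X$, so that $D^i=X_i$. This gives (1).
Non-consecutive domains are disjoint, since they lie over disjoint arcs.
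Consecutive domains do intersect. Indeed, the closed gap $G$ between $C_k$ and
$C_{k+1}$ is at positive distance from every $O_l$ with $l\ne k,k+1$. So for
large $i$ the connected set $G^i$ lies in $A_k\cup A_{k+1}$, and it meets both
of these closed sets.

No point belongs to three of the domains. Therefore each boundary circle of
$A_k$ is a boundary circle of exactly one neighbor. Let $c_k\ge1$ be the number
of circles shared by $A_k$ and $A_{k+1}$. By \eqref{E:glue}, $(*)$ and
Proposition \ref{P:genus}, for large $i$,
\[
g(A_k)+g(A_{k+1})+2(c_k-1)=g(A_k\cup A_{k+1})\le1,
\]
and the genus of the union is $0$ if neither domain is an end domain. Hence
$c_k=1$, which is (2). An end domain has one boundary circle and genus at most
1. Every other domain has two boundary circles, and has genus 0 because one of
its neighbors is not an end domain. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
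If $X$ is a circle, then $X_i$ is a closed chain of annuli, so it is a torus or
a Klein bottle. If $X$ is a segment, then $X_i$ is a sphere, a projective plane
or a Klein bottle, according as none, one or both of $A_1,A_m$ are M\"obius
bands.

To compute the ranks, apply Proposition \ref{P:chain} with
\[
\mu<\tfrac13\min\{\delta_1,\ \delta_2-\delta_1,\ \kappa-\delta_2\},
\]
and take $i$ so large that also $\eps_i<\mu$. These choices do not depend on
$x$. Given $x$ with $\rho(x)\ge\kappa$, let $P(s)$ be the union of those $A_k$
for which $\dist(x,O_k)\le s$. Since $A_k$ lies over $O_k$, we have
$\cb_{i,x}(s-\mu)\subset P(s)\subset\cb_{i,x}(s+2\mu)$. Thus
\begin{equation}\label{E:five}
P(0)\subset\cb_{i,x}(\delta_1)\subset P(\delta_1+\mu)\subset
\cb_{i,x}(\delta_2)\subset P(\delta_2+\mu).
\end{equation}
The arcs $O_k$ involved here lie in $B(x,\kappa)$. This ball is a proper subarc
of $X$ and contains no endpoint other than $x$. So each of the three sets
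$P(s)$ in \eqref{E:five} is a nonempty chain of consecutive domains which does
not close up. It is an annulus if $x$ is an interior point. If $x$ is an
endpoint, it is the end domain at $x$ with a collar attached. In both cases the
larger chains arise from the smaller ones by attaching collars, so the
inclusions between them are homotopy equivalences.

By \eqref{E:five}, the map defining $h^a_i(x)$ factors through
$H^a(P(\delta_1+\mu);\FF)$. It is also a factor of the isomorphism
$H^a(P(\delta_2+\mu);\FF)\to H^a(P(0);\FF)$. Hence
\[
h_i^a(x)=\dim H^a(P(0);\FF).
\]
The annulus and the M\"obius band are homotopy equivalent to a circle, and the
disk is contractible. This gives the stated values.

Finally, for projective planes fix one pair of radii, and pass to a subsequence
along which the endpoint with $h^1_i=1$ for this pair is constant. Given
another pair, choose one $\mu$ which suits both. For large $i$ the ranks for
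the two pairs are then Betti numbers of the same end domains, so they agree.
\end{proof}

\subsection{The case without collapse.}

Here we find a disk between $\cb_{i,x}(\delta_1)$ and $\cb_{i,x}(\delta_2)$.
The role of the neighboring arcs is played by one connected shell around $x$.

\begin{lemma}\label{L:shell}
Let $\dim X=2$, $x\in X$ and $r>0$. There is $\delta_0\in(0,r)$ such that for
every $0<\delta<\delta_0$ the sphere $\{y\in X:|xy|=\delta\}$ is contained in a
nonempty compact connected subset of $\bar B(x,r)\setminus B(x,\delta)$.
\end{lemma}

\begin{proof}
By (B), there are finitely many shortest paths $[xa_j]$, of a common length
$\ell\le r/2$, such that the open $\pi/3$-balls around their directions cover
$\Sigma_x$. If two of these balls meet, then $\ca a_jxa_k<2\pi/3$, so
$|a_ja_k|<2\ell$ and a shortest path $[a_ja_k]$ avoids $x$. Let $K$ be the
union of the points $a_j$ and of one such path for each such pair. Then $K$ is
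a compact subset of $\bar B(x,r)\setminus\{x\}$, and it is connected because
$\Sigma_x$ is. Choose $\delta_0>0$ with $\delta_0<\dist(x,K)$ and
$\tanh\delta_0\le\frac12\tanh\ell$.

Let $|xy|=\delta<\delta_0$. For some $j$ we have
$\theta:=\ca yxa_j<\pi/3$. In the comparison triangle
$\tilde x\tilde y\tilde a_j$, the foot of the perpendicular from $\tilde a_j$
to the ray $\tilde x\tilde y$ is at a distance $s$ from $\tilde x$ given by
\[
\tanh s=\tanh\ell\,\cos\theta>\tanh\delta .
\]
So the foot lies beyond $\tilde y$, and the angle at $\tilde y$ exceeds
$\pi/2$. Hence the side $\tilde y\tilde a_j$ stays at distance at least
$\delta$ from $\tilde x$. By (A), a shortest path $[ya_j]$ avoids
$B(x,\delta)$. By the triangle inequality it lies in
$\bar B(x,\ell+\delta)\subset\bar B(x,r)$. The closure of the union of $K$ and
all these paths is the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
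Take $\delta_0$ from Lemma \ref{L:shell} with $r=r(x)/2$, and choose
$\delta',\delta$ with $\delta_1<\delta'<\delta<\delta_2$. Apply Lemma
\ref{L:cut} to $D=\bar B(x,r)$, to $C_1=\bar B(x,\delta')$, and to the set
$C_2$ which Lemma \ref{L:shell} provides for $\delta$. Then $O_1=B(x,\delta)$.
For large $i$ we obtain $D^i=A_1\cup A_2$ with
\[
\cb_{i,x}(\delta_1)\subset A_1\subset\cb_{i,x}(\delta_2)\subset D^i
\subset\cb_{i,x}(r(x)).
\]
In particular $A_1$ lies in the interior of $D^i$, so all its $c\ge1$ boundary
circles are shared with $A_2$. Proposition \ref{P:genus} and \eqref{E:glue}
give
\[
0=g(D^i)=g(A_1)+g(A_2)+2(c-1).
\]
Thus $g(A_1)=0$ and $c=1$, so $A_1$ is a disk. The map defining $h^a_i(x)$
factors through $H^a(A_1;\FF)$. It therefore vanishes for $a\ge1$. For $a=0$ it
has rank 1, since $\cb_{i,x}(\delta_1)$ is nonempty for large $i$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

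\subsection{Two complements.}

Neither remark below is used in the proof above.

\begin{remark}
Put $F=\sum_a(-1)^ah^a$. If $\dim X=1$, then $F$ equals 1 at the endpoints
capped by disks and 0 elsewhere. The number of these endpoints is $\chi(X_i)$,
which gives the formula $\int_XF\,d\chi=\chi(X_i)$ of \cite{AKP}. For a point
the formula is trivial. If $\dim X=2$, then $F\equiv1$ and the formula says
$\chi(X)=\chi(X_i)$, for which \cite{AKP} appeals to the stability theorem.
\end{remark}

\begin{remark}
In \cite{AKP}, part (2) is also obtained for non-collapsing sequences of
Alexandrov spaces of any dimension, by an argument of Kapovitch based on the
parametrized stability theorem. Our covers are specific to surfaces. However,
that extension follows directly from two known facts, and we claim no novelty
for the deduction.

First, for a non-collapsing sequence and $x\in X$, there are $R,\lambda>0$ and
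uniformly Lipschitz $(-\lambda)$-concave functions $f$ on $B(x,R)$ and $f_i$ on
$\cb_{i,x}(R)$, for large $i$, such that $f_i\to f$ and $f$ has its maximum at
$x$. This is Perelman's construction; see \cite[\S4]{Kap} and \cite[\S7]{Pet}.
Second, the gradient flow of a $(-\lambda)$-concave function fixes its maximum
point and is $e^{-\lambda t}$-Lipschitz at time $t$ \cite[\S2]{Pet}.

So for large $i$ the function $f_i$ has a maximum point $q_i$, with $q_i\to x$,
and its flow contracts each ball $B(q_i,s)$, $s<R/4$, within itself to $q_i$.
If $\delta_1<s<\delta_2<R/4$, then for large $i$ this contractible ball lies
between $\cb_{i,x}(\delta_1)$ and $\cb_{i,x}(\delta_2)$. The ranks are
therefore those in part (2).
\end{remark}

\end{document}
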